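\documentclass[12pt, draftclsnofoot, onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}

\def\sinr {\mbox{\scriptsize\sf SINR}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{An Elementary Approach to Coverage in Poisson Cellular Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The downlink coverage probability of a Poisson cellular network is given by a single integral, due to Andrews, Baccelli and Ganti. It is usually proved by finding the law of the network given the serving base station, applying the probability generating functional, and evaluating a spatial integral. We give a proof that needs none of these steps. The serving base station is allowed to interfere with itself, which multiplies the answer by a known constant and removes its special role. What remains is a race between two independent exponential random variables, whose rates come from the area of a disc. The proof includes noise and allows every distribution of interference fading. It also identifies the incomplete gamma constant in the formula as $\E[\max(1,Tg/h)^{2/\alpha}]$, where $g$ and $h$ are the interfering and desired channel gains, $T$ is the threshold, and $\alpha$ is the path loss exponent.
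\end{abstract}

\section{Introduction}

Whether a user of a dense cellular network can be served depends mostly on interference from other cells. The standard analytical benchmark for this question is the coverage formula of Andrews, Baccelli and Ganti \cite[Theorem 1]{ABG}. For base stations (BSs) placed as a Poisson point process (PPP), it expresses the distribution of the signal-to-interference-plus-noise ratio (SINR) as one integral. Since so much later analysis starts from this formula, it is worth knowing how little is needed to prove it. This paper derives it, in full generality, from the independence property and the void probabilities of the PPP.

\subsection{Existing Derivations and Their Requirements}

The proof in \cite{ABG} first uses the exponential law of the desired signal to write coverage as the mean of a product over the interferers. This step is classical; see \cite{Hae09} for its history. Three further steps follow.
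\begin{enumerate}
\item[(i)] The distance $r$ to the nearest BS is fixed, and the other BSs are taken to form a PPP outside the disc of radius $r$. This conditioning on an event of probability zero is justified by the strong Markov property of the PPP or by Palm calculus.
\item[(ii)] The probability generating functional (PGFL) turns the mean of the product into an integral over the exterior of the disc.
\item[(iii)] That integral is reduced to incomplete gamma functions by a change of variables.
\end{enumerate}

Later treatments rearrange these steps. The tutorial \cite{Primer} follows them for Rayleigh interference. Keeler, B{\l}aszczyszyn and Karray \cite[Theorem 8]{KBK} map the BSs to the half-line, condition on the first point, and use the Laplace functional of the others. Ganti and Haenggi \cite[Lemma 1]{GH} obtain the noise-free formula in one line from the PGFL of their relative distance process, which they compute by (i) and (ii). They also show that the Campbell--Mecke theorem can replace (i) \cite[Lemma 3 and the remark after it]{GH}. These are the shortest derivations we know. Each removes the serving BS from the process, identifies the law of what is left, and applies a generating functional to it.

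\subsection{Approach and Contributions}

We leave the serving BS in the process. If it is given a fictitious interference gain like all the others, the product gains one factor. That factor is independent of the rest and does not involve any distance, so coverage is only multiplied by a constant. The completed product is the probability of a simple event concerning two independent sets of BSs, which we call weak and strong. Two void probabilities then give the formula, and the constant cancels. Steps (i) and (ii) disappear, and the area of a disc replaces the spatial integral in (iii). Gamma functions enter only at the end, to match the notation of \cite{ABG}.

Some ingredients are borrowed. The factorization of Rayleigh outage over separate interferers is known \cite{Hae09,Kah12}, and reading a product of numbers in $[0,1]$ as the probability that independent tests all succeed is the standard thinning device. Void probabilities of dominant interferers are a familiar way to \emph{bound} outage \cite{WAJ}; here each interferer is tested against its own copy of the signal gain, which gives an equality. The fact that random rescaling of distances acts through a second moment is the propagation invariance of the PPP, see \cite[Lemma 1]{KBK} and the references there. The contribution is the self-interference step and the weak/strong split that it makes possible, which we have not seen used for this theorem.

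\section{Downlink System Model}
\label{sec:model}

The model is that of \cite{ABG}. The BSs form a homogeneous PPP $\Phi$ of intensity $\lambda>0$ in the plane, and the user is at the origin. Number the BSs by their distances $0<R_0<R_1<\cdots$ from the user. BS $0$ serves the user, and we write $r=R_0$. With path loss exponent $\alpha>2$ and noise power $\sigma^2\geq 0$,
\begin{equation}
\sinr=\frac{h r^{-\alpha}}{\sigma^2+I_r},\qquad I_r=\sum_{i\geq 1} g_iR_i^{-\alpha}.
\end{equation}
The desired gain $h$ is exponential with mean $1/\mu$, written $h\sim\exp(\mu)$. The interfering gains $g_i$ are copies of an arbitrary random variable $g$ with values in $[0,\infty)$. All gains are independent of each other and of $\Phi$. We assume no density and no moments for $g$, and we use the convention $e^{-\infty}=0$.

The only fact about point processes that we need is that a PPP with independent marks is again a PPP \cite[Sec.~5.2]{Kingman}.\footnote{In a bounded region there is a Poisson number of i.i.d.\ (location, mark) pairs, and a multinomial vector with a Poisson total has independent Poisson entries. Adding over a tiling of the plane gives the statement.} Precisely, let the points $x_i$ of $\Phi$ carry marks $m_i$ that are i.i.d.\ copies of $m$, independent of $\Phi$. Then the pairs $(x_i,m_i)$ falling in disjoint measurable sets form independent processes, and for each measurable set $S$,
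\begin{equation}
\PP[\text{no pair lies in } S]=\exp\big(-\lambda\,\E[\text{area of }\{x:(x,m)\in S\}]\big).
\label{eq:void}
\end{equation}

\section{Coverage}
\label{sec:coverage}

For a threshold $T>0$, the coverage probability is
\begin{equation}
p_c(T,\lambda,\alpha)\triangleq\PP[\sinr>T]=\PP[h>Tr^{\alpha}(\sigma^2+I_r)],
\end{equation}
where the last form also applies when $\sigma^2+I_r$ is zero or infinite. We first define the two kinds of BSs, then prove the theorem, and then read off its special cases.

\subsection{Weak and Strong Base Stations}
\label{subsec:weak}

Introduce one more copy $g_0$ of $g$, and copies $h_0,h_1,\ldots$ of $h$, independent of each other and of everything else. Give every BS, including the serving one, the mark
\[
m_i=(Tg_i/h_i)^{1/\alpha},\qquad i\geq 0 .
\]
Call BS $i$ \emph{weak} if $m_i<1$ and \emph{strong} otherwise. The weak and the strong BSs form independent processes. With $m=(Tg/h)^{1/\alpha}$ and $g$ independent of $h$, set
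\begin{equation}
q=\PP[m<1]=\E[e^{-\mu Tg}]>0,\qquad \beta=\E[\max(1,m)^2].
\end{equation}
Then $\beta-q=\E[m^2\one\{m\geq1\}]$. Let $A$ be the distance to the nearest weak BS. Applying \eqref{eq:void} to discs of radii $t$ and $mt$ gives, for $t>0$,
\begin{align}
\PP[A>t]&=e^{-\pi\lambda q t^2},\label{eq:weak}\\
\PP[R_i>m_it\text{ for every strong } i]&=e^{-\pi\lambda(\beta-q)t^2}.\label{eq:strong}
\end{align}

\subsection{General Case and Main Result}

\begin{theorem}[{\cite[Theorem 1]{ABG}}]
\label{thm:main}
In the model of Section \ref{sec:model},
\begin{equation}
p_c(T,\lambda,\alpha)=\pi\lambda\int_0^\infty e^{-\pi\lambda v\beta-\mu T\sigma^2v^{\alpha/2}}\,\dd v,
\label{eq:main}
\end{equation}
where
\begin{equation}
\beta=\E\big[\max(1,Tg/h)^{2/\alpha}\big]
=\frac{2(\mu T)^{2/\alpha}}{\alpha}\,\E\Big[g^{2/\alpha}\big(\Gamma(-2/\alpha,\mu Tg)-\Gamma(-2/\alpha)\big)\Big].
\label{eq:beta}
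\end{equation}
Here $\Gamma(a,s)=\int_s^\infty t^{a-1}e^{-t}\dd t$, the gamma function is extended to $-1<a<0$ by $\Gamma(a+1)=a\Gamma(a)$, and the last bracket is defined by continuity at $g=0$.
\end{theorem}

\begin{IEEEproof}
Write $w(r)=e^{-\mu T\sigma^2r^\alpha}$. Averaging over $h$ gives
\[
p_c=\E\Big[w(r)\prod_{i\geq1}e^{-\mu Tg_i(r/R_i)^\alpha}\Big].
\]
The missing factor $i=0$ is $e^{-\mu Tg_0}$, which has mean $q$ and is independent of the quantity in brackets. Given $\Phi$ and the $g_i$, the $i$th factor is the probability that $h_i>Tg_i(r/R_i)^\alpha$, that is, that $R_i>m_ir$. Since the $h_i$ are independent,
\begin{equation}
q\,p_c=\E\Big[w(r)\prod_{i\geq0}e^{-\mu Tg_i(r/R_i)^\alpha}\Big]
=\E\big[w(r)\,\one\{R_i>m_ir\text{ for all } i\geq0\}\big].
\label{eq:self}
\end{equation}

The event in \eqref{eq:self} is the same as $\{R_i>m_iA\text{ for every strong } i\}$, and $r=A$ on it. Indeed, on the first event the inequality for $i=0$ says that BS $0$ is weak, so $r=A$ and the second event holds. On the second event all strong BSs lie beyond $A$, so again $r=A$, and the weak BSs satisfy $R_i\geq r>m_ir$ automatically.

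Now $A$ is independent of the strong BSs, and $A^2\sim\exp(\pi\lambda q)$ by \eqref{eq:weak}. Hence \eqref{eq:strong} gives
\[
q\,p_c=\E\big[w(A)\,e^{-\pi\lambda(\beta-q)A^2}\big]
=q\,\pi\lambda\int_0^\infty w(\sqrt v)\,e^{-\pi\lambda\beta v}\,\dd v .
\]
Dividing by $q$ proves \eqref{eq:main}, with $\beta$ in the first form of \eqref{eq:beta}.

For the second form, fix $g$ and put $s=\mu Tg$ and $\nu=2/\alpha<1$. Since $\mu h\sim\exp(1)$, for $s>0$ the mean of $\max(1,Tg/h)^{\nu}$ over $h$ is
\[
\int_0^\infty\max(1,s/t)^{\nu}e^{-t}\dd t
=e^{-s}+s^\nu\big(\Gamma(1-\nu)-\Gamma(1-\nu,s)\big)
=\nu s^\nu\big(\Gamma(-\nu,s)-\Gamma(-\nu)\big),
\]
by the recurrences $\Gamma(1-\nu)=-\nu\Gamma(-\nu)$ and $\Gamma(1-\nu,s)=s^{-\nu}e^{-s}-\nu\Gamma(-\nu,s)$. The left side equals $1$ at $s=0$, which is also its limit there. Averaging over $g$ gives \eqref{eq:beta}.
\end{IEEEproof}

All the quantities averaged above are nonnegative, so no integrability condition is needed. In particular, the proof includes the case $\E[g^{2/\alpha}]=\infty$, where $\beta=\infty$ and both sides of \eqref{eq:main} are zero.

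\subsection{Special Cases}

The first form of $\beta$ also gives the special cases of \cite{ABG} directly.

\subsubsection{General Fading, No Noise}
For $\sigma^2=0$, Theorem \ref{thm:main} becomes
\begin{equation}
p_c(T,\lambda,\alpha)=\frac{1}{\E[\max(1,Tg/h)^{2/\alpha}]}.
\end{equation}
The proof explains why the answer is a reciprocal that does not depend on $\lambda$. By \eqref{eq:weak} and \eqref{eq:strong}, $A^2$ and the infimum of $(R_i/m_i)^2$ over the strong BSs are independent exponential variables, with rates $\pi\lambda q$ and $\pi\lambda(\beta-q)$. The quantity $q\,p_c$ is the probability that the first is the smaller, and this is $q/\beta$.

\subsubsection{Exponential Fading}
If $g\sim\exp(\mu)$, then $\PP[g/h>x]=1/(1+x)$, so
\begin{equation}
\beta=1+\int_1^\infty\PP\big[(Tg/h)^{2/\alpha}>y\big]\dd y
=1+T^{2/\alpha}\int_{T^{-2/\alpha}}^\infty\frac{\dd u}{1+u^{\alpha/2}}.
\end{equation}
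This is \cite[Theorem 2]{ABG}. For $\alpha=4$ it gives $\beta=1+\sqrt T\arctan\sqrt T$.

\subsubsection{Random Frequency Reuse}
Suppose each BS chooses one of $\delta$ bands independently and uniformly. Then each $g_i$ is replaced by $0$ with probability $1-1/\delta$, independently over $i$. Theorem \ref{thm:main} allows an atom at $0$, so \eqref{eq:main} holds with $\beta$ replaced by $1+(\beta-1)/\delta$. For exponential $g$ this is \cite[Theorem 4]{ABG}.

\section{Conclusions}

The coverage formula for Poisson cellular networks follows from two void probabilities once the serving BS is counted among the interferers. The argument needs no Palm calculus, no conditional law for the point process, and no generating functional. It also gives the constant $\beta$ a geometric meaning: $\pi\beta$ is the mean area of a disc of radius $\max(1,Tg/h)^{1/\alpha}$.

As in \cite{ABG}, the exponential law of the desired signal is essential, since it turns the sum of the interference terms into separate tests. Whether an equally short argument exists for other laws of the desired signal is left open here.

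\end{document}
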